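\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Leb}{\mathcal{L}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Sliced Boxes and Rectifiable Doubling Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{doubling measures, rectifiable measures, Lipschitz images, Ahlfors regular spaces, local dimensions}

\begin{document}

\begin{abstract}
Badger and Schul proved that every complete Ahlfors $q$-regular metric space with $q>m-1$ carries doubling measures that are $m$-rectifiable and purely $(m-1)$-unrectifiable, with prescribed lower and upper local dimensions. We give a short, elementary proof. Mass is passed down a tree of nets by a single rule: a vertex that holds more than a target mass spreads it out, and a vertex that holds less concentrates it. We then draw the tree in $\RR^m$ by repeatedly slicing boxes. The measure is thus an image of Lebesgue measure, and one estimate gives both its rectifiability and the lower bound on the mass of small balls. The proof uses no metric cubes, entropy, law of large numbers, or parameterization theorem.
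\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A basic question about a measure on a metric space $\XX$ is whether it can be carried by Lipschitz images of Euclidean sets of a given dimension. Following Federer, a Borel measure $\mu$ is called \emph{$m$-rectifiable} if countably many Lipschitz images of bounded subsets of $\RR^m$ cover $\mu$-almost all of $\XX$, and \emph{purely $m$-unrectifiable} if every such image is $\mu$-null. No absolute continuity with respect to the Hausdorff measure $\Haus^m$ is assumed. A doubling measure on $\RR^d$ vanishes on every bi-Lipschitz image of $\RR^m$ with $m<d$. Even so, Garnett, Killip, and Schul \cite{GKS} found doubling measures on $\RR^d$ that are $1$-rectifiable, and Badger and Schul \cite{BS} extended this to every $m$ and to metric spaces.

Write $B(x,r)$ for the closed ball with center $x$ and radius $r$. The space $\XX$ is \emph{Ahlfors $q$-regular} if $\diam\XX>0$ and $\Haus^q(B(x,r))$ is comparable to $r^q$, uniformly in $x\in\XX$ and in finite radii $0<r\leq\diam\XX$.\footnote{The definition in \cite{BS} is worded with $r<\diam\XX$, but the upper bound is used there at all radii; the range above is the one in \cite{Badger}. Nothing is lost, because a bounded space with a doubling measure is totally bounded, and then the two versions agree.} This paper gives a new proof of the following result.

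\begin{theorem}[{Badger and Schul \cite[Theorem 1.1]{BS}}]\label{t:main}
Suppose that $\XX$ is a complete Ahlfors $q$-regular metric space and $m\geq1$ is an integer with $q>m-1$. Then $\XX$ carries a doubling measure that is $m$-rectifiable and purely $(m-1)$-unrectifiable. In fact, whenever $0<s_H\leq s_P<q$ and $m-1<s_P<m$, there are a Radon measure $\mu$ on $\XX$ and a constant $D=D(\XX,s_H,s_P)$ such that
\begin{gather}
0<\mu(B(x,2r))\leq D\mu(B(x,r))<\infty\quad\text{for all $x\in\XX$ and $r>0$};\label{doubling}\\
\liminf_{r\downarrow0}\frac{\log\mu(B(x,r))}{\log r}=s_H\quad\text{and}\quad
\limsup_{r\downarrow0}\frac{\log\mu(B(x,r))}{\log r}=s_P\quad\text{for $\mu$-a.e.~$x$};\label{dims}\\
\mu(g(E))=0\quad\text{for every Lipschitz map $g:E\subset\RR^{m-1}\to\XX$};\label{unrect}\\
\mu\big(\XX\setminus\textstyle\bigcup_{i=1}^\infty f_i(E_i)\big)=0\quad\text{for some Lipschitz maps $f_i:E_i\subset\RR^m\to\XX$}.\label{rect}
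\end{gather}
If $\XX=\RR^d$ and $m\leq d-1$, then in addition
\begin{equation}\label{bilip}
\mu(g(\RR^m))=0\quad\text{for every bi-Lipschitz embedding $g:\RR^m\to\RR^d$}.
\end{equation}
\end{theorem}

The proof in \cite{BS} has two halves. The first builds $\mu$ on the metric cubes of K\"aenm\"aki, Rajala, and Suomala \cite{KRS}. It solves an entropy equation in each cube, proves that the resulting weights extend to a measure, and computes the dimensions by the strong law of large numbers. The second half combines a concentration inequality and a counting argument with a square packing construction of Lipschitz maps. Badger \cite[Corollary 1.2]{Badger} recently showed that the second half can be replaced by a theorem of Balka and Keleti \cite{BK}: a compact space of upper Minkowski dimension less than $m$ is a Lipschitz image of a subset of $[0,1]^m$. He also extended Theorem \ref{t:main} to the endpoint values of $s_H$ and $s_P$. His measures are again built from metric cubes with prescribed entropies.

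We replace both halves by one construction. Instead of prescribing entropies, we prescribe the mass $\varphi(r)$ that a typical ball of radius $r$ should have.

\begin{theorem}\label{t:gauge}
Let $\XX$ be a complete Ahlfors $q$-regular metric space, let $m\geq1$ be an integer, and let $0<s\leq t<q$. Suppose that $\varphi:(0,1]\to(0,1]$ satisfies $\varphi(1)=1$,
\begin{gather}
\lambda^t\varphi(r)\leq\varphi(\lambda r)\leq\lambda^s\varphi(r)\quad\text{for all }\lambda,r\in(0,1],\quad\text{and}\label{phi-1}\\
\varphi(r)\geq r^m\log^{2m+4}(1/r)\quad\text{for all sufficiently small }r.\label{phi-2}
\end{gather}
Then there are a Radon measure $\mu$ on $\XX$ and constants $C$ and $D$, depending only on $\XX$, $s$, and $t$, such that \eqref{doubling} holds, \eqref{rect} holds with compact sets $E_i$, and
\begin{gather}
\mu(B(x,r))\leq C\varphi(r)\quad\text{for all $x\in\XX$ and $0<r\leq1$};\label{upper}\\
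\mu(B(x,r))\geq\frac{\varphi(r)}{C\log^4(1/r)}\quad\text{for $\mu$-a.e.~$x$ and all sufficiently small $r$, depending on $x$}.\label{lower}
\end{gather}
\end{theorem}

\begin{example}
If $0<s<\min\{m,q\}$, then the choice $\varphi(r)=r^s$ gives an $m$-rectifiable doubling measure of dimension $s$ with $\mu\ll\Haus^s$. By contrast, the Bernoulli measures of dimension $s$ in \cite[Example 5.2]{BS} have infinite upper $s$-density almost everywhere.
\end{example}

The only Euclidean geometry in the proof of Theorem \ref{t:gauge} is the next observation. A \emph{box} in $\RR^m$ is a product of intervals $[a_i,b_i)$. It is \emph{$\alpha$-fat} if its shortest edge is at least $\alpha$ times as long as its longest edge. We write $\Leb^m$ for Lebesgue measure.

\begin{lemma}[slicing]\label{l:slice}
Let $Q$ be an $\alpha$-fat box and let $p_1,\dots,p_n\geq\alpha$ have sum $1$. Then $Q$ can be partitioned into $\alpha$-fat boxes of volumes $p_1\Leb^m(Q),\dots,p_n\Leb^m(Q)$.
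\end{lemma}

\begin{proof}
Let $\ell$ be the length of a longest edge. Cut $Q$ perpendicularly to that edge into slices of thickness $p_1\ell,\dots,p_n\ell$. Every edge of every slice has length in $[\alpha\ell,\ell]$.
\end{proof}

Several ingredients come from earlier work. The tree of nets, the definition of $\mu$ as a push-forward, and the use of one fixed small weight to force doubling are from \cite[\S\S2--3]{KRS}, which builds on Vol'berg and Konyagin \cite{VK} and Wu \cite{Wu}. Inner children are borrowed from \cite[\S4]{BS}. Sums of fractional powers of masses are used to bound dimension in \cite[\S4]{KRS}, and our recursion for such a sum is a drift inequality of a kind familiar in probability; see \cite{Hajek}. Descendants of small mass are also discarded in \cite{Badger}. A drawing of a weighted tree by nested boxes is known in computer science as a treemap. De Berg, Onak, and Sidiropoulos \cite{BOS} discuss cutting the longest edge and use fat boxes to embed ultrametrics in Euclidean space. Our contribution is the heavy/light rule in Definition \ref{d:weights}, together with the observation that a treemap of these weights already parameterizes the measure.

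We define the weights and prove three estimates for them in \S\ref{s:weights}. In \S\ref{s:boxes}, we define $\mu$ and prove Theorem \ref{t:gauge}. Theorem \ref{t:main} is deduced in \S\ref{s:proof}. Beyond basic measure theory, the only result that we quote is the Lebesgue--Besicovitch density theorem, and it is needed only for \eqref{bilip}.

\begin{remark}[notation]
Distance in any metric space is written $|x-y|$, and $\log$ is the natural logarithm. Measures are extended to arbitrary sets as outer measures. The relation $A\lesssim B$ means that $A\leq CB$ with $C$ depending only on $\XX$, $s$, and $t$. We write $A\lesssim_\XX B$ if $C$ depends only on $\XX$, and we use $\approx$ and $\approx_\XX$ for two-sided bounds.
\end{remark}

\section{Nets and weights}\label{s:weights}

Throughout \S\S\ref{s:weights}--\ref{s:boxes}, we assume the hypotheses of Theorem \ref{t:gauge}. By Ahlfors regularity, $\Haus^q$ is doubling and $\Haus^q(B(x,r))\approx_\XX r^q$ for $0<r\leq1$.

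\subsection{A tree of nets}
Let $b\geq50$ be a large number, to be fixed shortly. For $k\geq0$, put $r_k:=b^{-k}$ and $\varphi_k:=\varphi(r_k)$, and let $V_k$ be a maximal subset of $\XX$ whose points have mutual distances at least $r_k$. Every point of $\XX$ lies within $r_k$ of a point of $V_k$, and
\begin{equation}\label{count}
\#(V_k\cap B(x,R))\approx_\XX r_k^{-q}\,\Haus^q(B(x,R))\quad\text{for all $x\in\XX$ and $R\geq2r_k$}.
\end{equation}
Indeed, as $v$ ranges over $V_k\cap B(x,R)$, the balls $B(v,r_k/3)$ are disjoint subsets of $B(x,2R)$, while the balls $B(v,r_k)$ cover $B(x,R/2)$. In particular, $V_k$ is countable and meets each ball in a finite set.

We call the points of $V_k$ the \emph{vertices of level $k$}, and we regard vertices of different levels as distinct. For each $u\in V_{k+1}$, choose a nearest point $v\in V_k$. We call $v$ the \emph{parent} of $u$ and $u$ a \emph{child} of $v$. Then $|u-v|\leq r_k$, and since $V_k$ is $r_k$-separated,
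\begin{equation}\label{near}
\text{if $u\in V_{k+1}$, $v\in V_k$, and $|u-v|<r_k/2$, then $u$ is a child of $v$.}
\end{equation}
The points of $V_{k+1}\cap B(v,r_k/4)$ are the \emph{inner children} of $v\in V_k$. By \eqref{count}, the number of children of $v$ and the number of its inner children are both $\approx_\XX b^q$. Since $t<q$ and $s>0$, we may now fix $b=b(\XX,s,t)$ so large that $b^s\geq16$ and \emph{every vertex has at least $b^t$ inner children}. By \eqref{phi-1},
\begin{equation}\label{steps}
b^{-t}\varphi_k\leq\varphi_{k+1}\leq\varphi_k/16\quad\text{for all }k\geq0.
\end{equation}
Finally, fix an upper bound $N=N(\XX,s,t)$ for the number of children of a vertex, and put $\alpha:=N^{-2}$.

\subsection{Heavy and light vertices}

\begin{definition}[weights]\label{d:weights}
Set $w(v):=1$ for all $v\in V_0$. Suppose that $v\in V_k$ and $w(v)$ has been defined.
\begin{enumerate}
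\item If $w(v)\geq\varphi_k$, call $v$ \emph{heavy} and let $F(v)$ be the set of all inner children of $v$.
\item If $w(v)<\varphi_k$, call $v$ \emph{light} and let $F(v)$ consist of one inner child of $v$.
\end{enumerate}
Give each child of $v$ outside $F(v)$ the weight $\alpha w(v)$, and divide the rest of $w(v)$ equally among the children in $F(v)$.
\end{definition}

The weights of the children of $v$ add up to $w(v)$. Since $\alpha\leq1/N$, every child $u$ of $v$ satisfies
\begin{equation}\label{ratio}
\alpha w(v)\leq w(u)\leq w(v)/\#F(v),\quad\text{with $w(u)=\alpha w(v)$ if $u$ is not inner}.
\end{equation}

\begin{lemma}[neighbors have comparable weights]\label{l:neighbors}
If $u,u'\in V_k$ and $|u-u'|\leq12r_k$, then $w(u)\leq\alpha^{-1}w(u')$.
\end{lemma}

\begin{proof}
This is trivial for $k=0$. Assume it for $k$, and let $u,u'\in V_{k+1}$ have parents $v,v'$ and satisfy $|u-u'|\leq12r_{k+1}$. If $v=v'$, apply \eqref{ratio}. Suppose that $v\neq v'$. If $u$ were inner, then $|u'-v|\leq r_k/4+12r_{k+1}<r_k/2$, and \eqref{near} would give $v'=v$. So $u$ is not inner, and by symmetry neither is $u'$. Hence $w(u)/w(u')=w(v)/w(v')$. This is at most $\alpha^{-1}$, because $|v-v'|\leq2r_k+12r_{k+1}\leq12r_k$.
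\end{proof}

\begin{lemma}[no weight is much too large]\label{l:cap}
For all $v\in V_k$, we have $w(v)\leq b^t\varphi_k$.
\end{lemma}

\begin{proof}
This is trivial for $k=0$. Assume it for $k$, and let $u$ be a child of $v\in V_k$. If $v$ is light, then $w(u)\leq w(v)<\varphi_k$. If $v$ is heavy, then $\#F(v)\geq b^t$, so $w(u)\leq b^{-t}w(v)\leq\varphi_k$. In both cases, $w(u)\leq b^t\varphi_{k+1}$ by \eqref{steps}.
\end{proof}

For $o\in V_0$, let $V_k(o)$ be the set of descendants of $o$ of level $k$, with $V_0(o)=\{o\}$. This set is finite and has total weight $1$.

\begin{lemma}[little mass lies on weights that are much too small]\label{l:small}
For all $o\in V_0$ and $k\geq1$, the vertices $v\in V_k(o)$ with $w(v)<k^{-4}\varphi_k$ have total weight at most $2Nk^{-2}$.
\end{lemma}

\begin{proof}
Put $Z_k:=\sum_{v\in V_k(o)}\sqrt{w(v)\varphi_k}$. Fix $v\in V_k(o)$ and let $u$ range over its children. If $v$ is light, then all children but one have weight $\alpha w(v)$. Since $\varphi_{k+1}\leq\varphi_k/16$, we get
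\[
\sum_u\sqrt{w(u)\varphi_{k+1}}\leq(1+N\sqrt\alpha)\sqrt{w(v)\varphi_k/16}=\tfrac12\sqrt{w(v)\varphi_k}.
\]
If $v$ is heavy, then both $w(u)$ and $\varphi_{k+1}$ are at most $w(v)$, so the sum on the left is at most $Nw(v)$. Adding over $v$ gives
\[
Z_{k+1}\leq\tfrac12Z_k+N.
\]
As $Z_0=1$, it follows that $Z_k\leq2N$ for all $k$. To finish, note that $w(v)<k^{-4}\varphi_k$ implies $w(v)\leq k^{-2}\sqrt{w(v)\varphi_k}$.
\end{proof}

\section{Sliced boxes and Lipschitz maps}\label{s:boxes}

Choose pairwise disjoint half-open unit cubes $Q_o\subset\RR^m$, one for each $o\in V_0$, and let $\Omega$ be their union. By \eqref{ratio} and repeated use of Lemma \ref{l:slice}, we can assign to every vertex $v$ an $\alpha$-fat box $Q_v$ of volume $w(v)$, in such a way that the boxes of the children of $v$ partition $Q_v$.

For $z\in\Omega$, let $v_k(z)$ be the vertex of level $k$ whose box contains $z$. Then $v_{k+1}(z)$ is a child of $v_k(z)$, so $|v_{k+1}(z)-v_k(z)|\leq r_k$. Since $\XX$ is complete, the limit $f(z):=\lim_{k\to\infty}v_k(z)$ exists, and
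\begin{equation}\label{image}
f(Q_v)\subset B(v,2r_k)\quad\text{for all }v\in V_k.
\end{equation}
The map $f:\Omega\to\XX$ is Borel, being a pointwise limit of Borel maps. Our measure is
\[
\mu(A):=\Leb^m(f^{-1}(A))\quad\text{for Borel sets }A\subset\XX.
\]
By \eqref{image}, for all $x\in\XX$, $k\geq0$, and $R>2r_k$,
\begin{equation}\label{balls}
\sum_{v\in V_k\cap B(x,R-2r_k)}w(v)\;\leq\;\mu(B(x,R))\;\leq\sum_{v\in V_k\cap B(x,R+2r_k)}w(v).
\end{equation}
In particular, $\mu$ is finite on bounded sets, so it is a Radon measure. The next two lemmas prove Theorem \ref{t:gauge}.

\begin{lemma}[doubling and the upper bound]\label{l:doubling}
The measure $\mu$ satisfies \eqref{doubling} and \eqref{upper}.
\end{lemma}

\begin{proof}
\emph{Small radii.} Let $x\in\XX$ and $0<r<4$. Choose $k\geq0$ with $4r_{k+1}\leq r<4r_k$. Pick $u\in V_{k+1}$ with $|x-u|\leq r_{k+1}$, and let $v$ be its parent. By \eqref{count}, the set $V_k\cap B(x,10r_k)$ has $\lesssim1$ points. All of them lie within $12r_k$ of $v$. Hence \eqref{balls}, Lemma \ref{l:neighbors}, and \eqref{ratio} give
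\[
\mu(B(x,2r))\leq\sum_{v'\in V_k\cap B(x,10r_k)}w(v')\lesssim w(v)\lesssim w(u)\leq\mu(B(x,r)).
\]
Since $w(u)>0$, this is \eqref{doubling}. If $r\leq1$, then $w(u)\leq b^t\varphi_{k+1}\leq b^t\varphi(r)$ by Lemma \ref{l:cap}, so the same display yields \eqref{upper}.

\emph{Large radii.} Let $r\geq4$. Every vertex of level $0$ has weight $1$. By \eqref{balls}, \eqref{count}, and the doubling property of $\Haus^q$,
\[
\mu(B(x,2r))\leq\#(V_0\cap B(x,3r))\lesssim\#(V_0\cap B(x,r/2))\leq\mu(B(x,r)).\qedhere
\]
\end{proof}

\begin{lemma}[rectifiability and the lower bound]\label{l:rect}
The measure $\mu$ satisfies \eqref{rect}, with compact sets $E_i$, and \eqref{lower}.
\end{lemma}

\begin{proof}
Fix $o\in V_0$. For $k\geq1$, call $v\in V_k(o)$ \emph{good} if $w(v)\geq k^{-4}\varphi_k$. Define compact sets
\[
Q_v':=\{z\in Q_v:\dist(z,\RR^m\setminus Q_v)\geq r_k\},\qquad
G_k:=\bigcup_{\text{good }v\in V_k(o)}Q_v',\qquad
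E_{o,j}:=\bigcap_{k\geq j}G_k.
\]

\emph{The sets $E_{o,j}$, $j\geq1$, cover almost all of $Q_o$.} The box $Q_v$ is $\alpha$-fat and has volume $w(v)$, so each of its edges has length at least $\alpha w(v)^{1/m}$. The set $Q_v\setminus Q_v'$ is covered by $2m$ slabs of thickness $r_k$ along the faces. For large $k$, we have $\varphi_k\geq r_k^mk^{2m+4}$ by \eqref{phi-2}, so every good $v$ satisfies $w(v)^{1/m}\geq k^2r_k$ and
\[
\Leb^m(Q_v\setminus Q_v')\leq\frac{2m\,r_k}{\alpha w(v)^{1/m}}\,w(v)\leq\frac{2m}{\alpha k^2}\,w(v).
\]
Together with Lemma \ref{l:small}, this gives $\Leb^m(Q_o\setminus G_k)\leq(2N+2m/\alpha)k^{-2}$ for large $k$. These bounds are summable, so $\Leb^m(Q_o\setminus E_{o,j})\to0$ as $j\to\infty$.

\emph{The map $f$ is Lipschitz on $E_{o,j}$.} Let $z,z'\in E_{o,j}$ be distinct. If $|z-z'|\geq r_j$, then \eqref{image} gives $|f(z)-f(z')|\leq4\leq4b^j|z-z'|$. Otherwise, choose $k\geq j$ with $r_{k+1}\leq|z-z'|<r_k$. Since $z\in Q_v'$ for some $v\in V_k$, both points lie in $Q_v$. Thus $|f(z)-f(z')|\leq4r_k\leq4b|z-z'|$.

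The set $A:=\bigcup_{o,j}f(E_{o,j})$ is a countable union of compact sets, and $f^{-1}(\XX\setminus A)$ is contained in the null set $\Omega\setminus\bigcup_{o,j}E_{o,j}$. Hence $\mu(\XX\setminus A)=0$, which proves \eqref{rect}.

\emph{The lower bound holds on $A$.} Let $x=f(z)$ with $z\in E_{o,j}$. For small $r$, choose $k\geq j$ with $4r_k\leq r<4r_{k-1}$. The vertex $v=v_k(z)$ is good, and $f(Q_v)\subset B(x,4r_k)$ by \eqref{image}. Moreover, $\varphi_k\geq(4b)^{-t}\varphi(r)$ by \eqref{phi-1}, and $k\lesssim\log(1/r)$. Therefore,
\[
\mu(B(x,r))\geq w(v)\geq k^{-4}\varphi_k\gtrsim\frac{\varphi(r)}{\log^4(1/r)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

The first assertion follows from the second upon taking $s_H=s_P\in(m-1,\min\{m,q\})$. So let $0<s_H\leq s_P<q$ with $m-1<s_P<m$. Put $T_n:=2^{2^n}$ for $n\geq0$. Let $\sigma:[0,\infty)\to\{s_H,s_P\}$ equal $s_H$ on the intervals $[T_n,T_{n+1})$ with $n$ odd and equal $s_P$ elsewhere. Define
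\[
\varphi(r):=\exp\left(-\int_0^{\log(1/r)}\sigma(\tau)\,d\tau\right)\quad\text{for }0<r\leq1.
\]
Then \eqref{phi-1} holds with $s=s_H$ and $t=s_P$. Condition \eqref{phi-2} holds because $\varphi(r)\geq r^{s_P}$ and $s_P<m$. Let $\mu$ be the measure given by Theorem \ref{t:gauge}. It satisfies \eqref{doubling} and \eqref{rect}, so it remains to check \eqref{dims}, \eqref{unrect}, and \eqref{bilip}.

\subsection{Dimensions and pure unrectifiability}\label{ss:dims}
The quotient $\log\varphi(r)/\log r$ is the average of $\sigma$ over $[0,\log(1/r)]$. Since $T_n/T_{n+1}\to0$,
\begin{equation}\label{phi-limits}
\liminf_{r\downarrow0}\frac{\log\varphi(r)}{\log r}=s_H\quad\text{and}\quad\limsup_{r\downarrow0}\frac{\log\varphi(r)}{\log r}=s_P.
\end{equation}
By \eqref{upper} and \eqref{lower}, we have $\log\mu(B(x,r))=\log\varphi(r)+O(\log\log(1/r))$ as $r\downarrow0$ at $\mu$-a.e.~$x$. This proves \eqref{dims}.

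Next, let $g:E\subset\RR^{m-1}\to\XX$ be Lipschitz. By countable subadditivity, we may assume that $E$ is bounded. Then there is a constant $K$ such that, for each $0<r\leq1$, at most $Kr^{1-m}$ balls of radius $r$ suffice to cover $g(E)$. By \eqref{upper},
\[
\mu(g(E))\leq CK\liminf_{r\downarrow0}r^{1-m}\varphi(r)=0,
\]
where the equality follows from \eqref{phi-limits} and $s_P>m-1$. This proves \eqref{unrect}.

\subsection{Bi-Lipschitz images in $\RR^d$}
Property \eqref{bilip} holds for every doubling measure on $\RR^d$ by a standard porosity argument, which is also the one used in \cite[\S6.2]{BS}. We need the Lebesgue--Besicovitch density theorem \cite[Corollary 2.14]{Mattila}: if $\mu$ is a Radon measure on $\RR^d$ and $\Sigma$ is a Borel set, then
\begin{equation}\label{density}
\lim_{r\downarrow0}\frac{\mu(B(x,r)\setminus\Sigma)}{\mu(B(x,r))}=0\quad\text{for $\mu$-a.e.~}x\in\Sigma.
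\end{equation}
Let $g:\RR^m\to\RR^d$ be $L$-bi-Lipschitz with $m<d$, and let $\Sigma$ be the closed set $g(\RR^m)$. Fix $x\in\Sigma$, $r>0$, and $0<\epsilon<1$. The set $g^{-1}(B(x,2r))$ has diameter at most $4Lr$. Hence $\Sigma\cap B(x,2r)$ is covered by at most $K\epsilon^{-m}$ balls of radius $\epsilon r$, where $K=K(L,m)$. The concentric balls of radius $2\epsilon r$ have total volume at most $2^dK\epsilon^{d-m}\Leb^d(B(x,r))$. So if $\epsilon=\epsilon(L,m,d)$ is small enough, they miss some point $y\in B(x,r)$, and then $B(y,\epsilon r)\subset B(x,2r)\setminus\Sigma$. By doubling, there is $c=c(D,\epsilon)>0$ such that
\[
\mu(B(x,2r)\setminus\Sigma)\geq\mu(B(y,\epsilon r))\geq c\,\mu(B(y,3r))\geq c\,\mu(B(x,2r)).
\]
Thus the limit relation in \eqref{density} fails at every $x\in\Sigma$, and $\mu(\Sigma)=0$. The proof of Theorem \ref{t:main} is complete.\qed

\begin{remark}[endpoints]
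Theorem \ref{t:gauge} also recovers the endpoints $s_P=m$ and $s_P=m-1$, due to Badger \cite{Badger}, provided that $0<s_H\leq s_P<q$. Write $T=\log(1/r)$ and let $\psi$ be the function called $\varphi$ above.
\begin{enumerate}
\item If $s_P=m$, take $\varphi(r)=\psi(r)(1+\epsilon T)^{2m+5}$ with $\epsilon=s_H/(4m+10)$. Then \eqref{phi-1} holds with $s=s_H/2$ and $t=m$, and \eqref{phi-2} holds because $\psi(r)\geq r^m$.
\item If $s_P=m-1$, take $\varphi(r)=\psi(r)\exp(\epsilon-\epsilon(1+T)^{2/3})$ with $0<\epsilon<\min\{m,q\}-s_P$. Then \eqref{phi-1} holds with $s=s_H$ and $t=s_P+\epsilon<m$, and \eqref{phi-2} follows. When $T=T_{n+1}$ with $n$ even, we have $r^{1-m}\psi(r)\leq\exp((m-1)\sqrt T)$, so $\liminf_{r\downarrow0}r^{1-m}\varphi(r)=0$.
\end{enumerate}
In both cases \eqref{phi-limits} is unchanged, and the argument in \S\ref{ss:dims} applies. We do not recover the cases $s_P=q$ and $s_H=0$ of \cite{Badger}, or the fact proved there that $D$ can be taken independent of $s_P$.
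\end{remark}

\end{document}
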